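\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\cliff}{Cliff}
\DeclareMathOperator{\chara}{char}

\begin{document}
\title{Kn\"orrer Periodicity and Bott Periodicity via Adjoints}
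\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~K.~Brown's theorem that the map from the Grothendieck group of matrix factorizations to the topological $K$-theory of the Milnor fiber carries Kn\"orrer periodicity to Bott periodicity, over both $\C$ and $\R$. The idea is to add to the differential of a matrix factorization a multiple of its adjoint. The tensor product of factorizations then becomes the standard formula for the product in $K$-theory. We also give an elementary proof of $8$-periodic Kn\"orrer periodicity over $\R$, with no hypothesis on the singularity.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $Q$ be a polynomial or power series ring over a field $k$, and let $f \in Q$. A matrix factorization of $f$ is a pair of matrices $d_1, d_0$ over $Q$ whose product in either order is $f \cdot \id$. These objects go back to Eisenbud \cite{Eis}, and they form a triangulated category $[\MF(Q,f)]$. Kn\"orrer showed that this category does not detect the addition of two squares:

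\begin{thm}[\cite{Kno} Theorem 3.1]
\label{knorrer}
If $k$ is algebraically closed, $\chara(k) \ne 2$, and $f \in (x_1, \dots, x_n)$, then
$$[\MF(k[[x_1, \dots, x_n]], f)] \simeq [\MF(k[[x_1, \dots, x_n, u_1, u_2]], f + u_1^2 + u_2^2)].$$
\end{thm}

Over $\R$, eight squares take the place of two. Brown proved the following for polynomials with an isolated singularity, using the Morita theory of dg categories (\cite{Bro} Theorem 1.2).

\begin{thm}
\label{real}
For every $f \in (x_1, \dots, x_n) \subseteq \R[[x_1, \dots, x_n]]$, there is a triangulated equivalence
$$[\MF(\R[[x_1, \dots, x_n]], f)] \simeq [\MF(\R[[x_1, \dots, x_n, u_1, \dots, u_8]], f - u_1^2 - \cdots - u_8^2)].$$
\end{thm}

The periods $2$ and $8$ are those of $KU$ and $KO$, and the main theorem of \cite{Bro} accounts for this. Write $K^0$ for $KU^0$ if $k = \C$ and for $KO^0$ if $k = \R$. Let $F_f$ be the Milnor fiber of $f$ (the negative one, over $\R$) inside a small closed ball $B$. The matrix $d_1$ is invertible on $F_f$, so it has a class in $K^0(B, F_f)$. This construction is due to Buchweitz--van Straten \cite{BvS} for complex isolated singularities, and to Brown in general.

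\begin{thm}[\cite{Bro} Theorem 1.3 and Section 3.4]
\label{main}
Let $f \in (x_1, \dots, x_n) \subseteq Q = k[x_1, \dots, x_n]$, and assume one of the following:
\begin{itemize}
\item[(a)] $k = \C$, $q = u_1^2 + u_2^2$, and $f$ is quasi-homogeneous or has an isolated singularity at $0$;
\item[(b)] $k = \R$, $q = -u_1^2 - \cdots - u_8^2$, and $f$ is quasi-homogeneous with $F_f \ne \emptyset$.
\end{itemize}
Then taking the class of $d_1$ defines homomorphisms $\phi_f$ and $\phi_{f+q}$, and the diagram
$$
\xymatrix{
K_0[\MF(Q, f)] \ar[r]^-{\phi_f} \ar[dd]_-{\cK} & K^0(B, F_f) \ar[d]^-{\beta} \\
& K^0(B, F_f) \otimes K^0(B', F_q) \ar[d]^-{\ST} \\
K_0[\MF(Q[u], f + q)] \ar[r]^-{\phi_{f+q}} & K^0(B'', F_{f+q})
}
$$
commutes. Here $B, B', B''$ are Milnor balls for $f, q, f+q$; $\cK$ comes from the Kn\"orrer functor; $\beta$ is the Bott isomorphism, i.e.\ tensoring with the Bott element; and $\ST$ is the external product followed by the inverse of pullback along the Sebastiani--Thom homotopy equivalence.
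\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{main}. Two facts about the class of $d_1$ are needed: it vanishes on contractible factorizations, and it is multiplicative. In \cite{Bro}, the first is deduced from a structure result for factorizations with projective cokernel, after localizing $Q$ and changing the Milnor ball. The second goes through three-term complexes of bundles and a lemma on their splittings. We obtain both facts by representing the same class by
$$\sigma_P = d_1 + \tau d_0^*,$$
where $F_f$ lies over $t$ and $\tau = t/|t|$. One inner product computation (Lemma~\ref{key}) shows that this is allowed, and also that $\sigma_P$ is invertible on a cone over $F_f$ when $P$ is contractible. Multiplicativity comes from an equality of matrices: up to a scalar in one row, $\sigma_{P \otimes P'}$ is the matrix that computes the product of $\sigma_P$ and $\sigma_{P'}$ in $K$-theory. We quote only textbook facts about $K$-theory and Milnor fibers, including the Sebastiani--Thom equivalence that appears in the statement.

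Adding an adjoint to a differential is an old device. It is used for complexes of bundles by Atiyah--Bott--Shapiro \cite{ABS}, and for matrix factorizations in the physics of tachyon profiles, e.g.\ by Herbst--Hori--Page \cite{HHP}. We also keep two elementary homotopies from \cite{Bro}: the one that splits a mapping cone, and the reparametrization $G_r$ of the join.

Theorem~\ref{main} has been extended in other directions. Brown--Dyckerhoff \cite{BD} prove a graded, equivariant analogue. Shoemaker \cite{Sho} generalizes the complex case to functions on smooth quasi-projective varieties, as part of a Riemann--Roch theory built on singularity categories and Baum--Fulton--MacPherson $K$-theory. We neither use that theory nor work in that generality. For another approach to real periodicity, see Spellmann--Young \cite{SY}.

Section~\ref{algebra} fixes notation and proves Theorems~\ref{knorrer} and~\ref{real} by a normal form argument. Section~\ref{topology} proves Theorem~\ref{main}; it does not depend on Section~\ref{periodicity}.


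\section{Kn\"orrer periodicity over $\R$ and $\C$}
\label{algebra}
We first recall the definitions and describe the Kn\"orrer functor, and then show that it is an equivalence. Throughout, ``graded'' means $\Z/2\Z$-graded.

\subsection{Matrix factorizations and their tensor products}
Let $Q$ be a commutative $k$-algebra and $f \in Q$. A \emph{matrix factorization} of $f$ is a finitely generated projective graded $Q$-module $P = P_0 \oplus P_1$ with an odd endomorphism $d$ satisfying $d^2 = f$. We write $d_i$ for $d|_{P_i}$. The complexes $\Hom_Q(P,P')$, with differential $\partial \alpha = d'\alpha - (-1)^{|\alpha|}\alpha d$, make these objects into a dg category, whose homotopy category is $[\MF(Q,f)]$. We call $P$ \emph{contractible} if $dh + hd = \id$ for some odd $h$.

The shift $P[1]$ is $P$ with the opposite grading and differential $-d$. For a closed even map $\alpha: P \to P'$, the factorization $\cone(\alpha)$ is $P' \oplus P[1]$ with differential $\left(\begin{smallmatrix} d' & \alpha \\ 0 & -d \end{smallmatrix}\right)$. The triangles isomorphic to some $P \to P' \to \cone(\alpha) \to P[1]$ make $[\MF(Q,f)]$ a triangulated category (\cite{Orl} Section 3.1). In particular, the cone of a homotopy equivalence is contractible.

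Let $P'$ now be a factorization of $f' \in Q'$. The \emph{tensor product} $P \otimes P'$ of \cite{Yos} is the factorization of $f \oplus f' := f \otimes 1 + 1 \otimes f'$ with differential $d \otimes 1 + 1 \otimes d'$, formed with the Koszul sign rule. Its odd part is $(P_1 \otimes P_0') \oplus (P_0 \otimes P_1')$, and its even part is $(P_0 \otimes P_0') \oplus (P_1 \otimes P_1')$. With all signs written out, the components of its differential on the odd and even parts are, respectively,
\begin{equation}
\label{tensor}
\begin{pmatrix} d_1 \otimes 1 & 1 \otimes d_1' \\ -1 \otimes d_0' & d_0 \otimes 1 \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix} d_0 \otimes 1 & -1 \otimes d_1' \\ 1 \otimes d_0' & d_1 \otimes 1 \end{pmatrix}.
\end{equation}
The dg functor $- \otimes P'$ commutes with shifts and cones, so it induces a map of Grothendieck groups.

\subsection{Factorizations of quadratic forms}
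\label{quadratics}
Suppose $\chara(k) \ne 2$, and let $q = a_1u_1^2 + \cdots + a_mu_m^2$ with all $a_i \in k^\times$. The Clifford algebra $C = \cliff(q)$ has anticommuting odd generators $e_i$ with $e_i^2 = a_i$. We say $q$ is \emph{Clifford-split} if $C \cong \End_k(M)$ as graded algebras for some graded vector space $M$. In this case, as in \cite{BEH}, we have a factorization of $q$:
$$X := (M \otimes_k k[u], c), \qquad c := u_1e_1 + \cdots + u_me_m.$$
The \emph{Kn\"orrer functor} is $- \otimes X$.

\begin{exm}
\label{examples}
If $k$ contains a square root $i$ of $-1$, then $u_1^2 + u_2^2$ is Clifford-split: $M_0 = M_1 = k$, and $X$ has $d_1 = u_1 + iu_2$ and $d_0 = u_1 - iu_2$. Over $\R$, the form $-u_1^2 - \cdots - u_8^2$ is Clifford-split, with $M_0 = M_1 = \R^8$ (\cite{Lam} Proposition V.4.2).
\end{exm}

\subsection{The periodicity theorem}
\label{periodicity}
By Example~\ref{examples}, the next result contains Theorems~\ref{knorrer} and~\ref{real}. The first half of its proof is the usual computation with a Koszul complex. The second half imitates the proof of the formal splitting lemma in singularity theory; similar iterations for matrix factorizations appear in \cite{Obl}.

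\begin{thm}
Let $S = k[[x_1, \dots, x_n]]$, $R = S[[u_1, \dots, u_m]]$, and $f \in (x_1, \dots, x_n) \subseteq S$. If $q$ is Clifford-split, then $- \otimes X$, followed by extension of scalars to $R$, is a triangulated equivalence $[\MF(S,f)] \to [\MF(R,f+q)]$.
\end{thm}

\begin{proof}
Brackets denote graded commutators. Since $[e_i, e_j] = 2a_i\delta_{ij}$, the complex $\End(X) = (C[u], [c,-])$, in the basis $e_{i_1} \cdots e_{i_p}$, is the Koszul complex of the regular sequence $2a_1u_1, \dots, 2a_mu_m$. Its homology is $k \cdot 1$. Let $\pi: C[u] \to k \cdot 1$ take the coefficient of $1$. There is then an odd $k$-linear map $\kappa$, lowering the degree in $u$ by one, such that
\begin{equation}
\label{contraction}
z = \pi(z) + [c, \kappa(z)] + \kappa([c,z]) \qquad \text{for all } z.
\end{equation}
For factorizations $P, P'$ of $f$, the complex $\Hom_R(P \otimes X, P' \otimes X)$ is the $u$-adic completion of $\Hom_S(P,P') \otimes_k \End(X)$. Both $\pi$ and $\kappa$ extend to it, and $\kappa$ anticommutes with the differential of the first factor. By \eqref{contraction}, $\alpha \mapsto \alpha \otimes 1$ is a homotopy equivalence of complexes. So our functor is fully faithful.

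Now let $(N,d)$ be a factorization of $f+q$, and write $N = V \otimes_k R$. If an entry of $d$ is a unit, row and column operations split off a contractible summand. We may therefore assume that no entry is a unit. Give each $u_i$ weight $1$ and each $x_j$ weight $2$, and let $O(r)$ stand for terms of weight at least $r$. Then $d = \sum u_iE_i + O(2)$ with $E_i \in \End_k(V)$. Setting $x = 0$ in $d^2 = f+q$ gives $(\sum u_iE_i)^2 = q$. Thus $V$ is a graded module over $C = \End_k(M)$, and so $V \cong W \otimes_k M$ with $E_i = 1 \otimes e_i$. Put $P = W \otimes_k S$. The subalgebra $\End_S(P)$ of $\End_R(N)$ graded-commutes with $c$.

Suppose that, for some $r \ge 2$,
$$d = c + \delta + \eta, \qquad \delta \in \End_S(P) \text{ odd}, \quad \delta = O(2), \quad \eta = O(r).$$
This holds for $r = 2$ with $\delta = 0$. Let $\eta_r$ be the weight $r$ part of $\eta$. Squaring $d$ gives
$$f - \delta^2 = [c, \eta_r] + O(r+2).$$
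The left side does not involve $u$, while $[c,\eta_r]$ has weight $r+1$ and vanishes at $u = 0$. Hence $[c, \eta_r] = 0$. By \eqref{contraction}, $\eta_r = \delta' + [c,g]$, where $\delta' \in \End_S(P)$ is odd of weight $r$ and $g$ is even of weight $r - 1 \ge 1$. Therefore
$$(1+g)\,d\,(1+g)^{-1} = d - [d,g](1+g)^{-1} = c + (\delta + \delta') + O(r+1).$$
We repeat this for $r = 2, 3, \dots$. The changes of basis converge, and in the limit $d = c + \delta$ with $\delta \in \End_S(P)$. Then $\delta^2 = f$ and $N \cong (P,\delta) \otimes X$.
\end{proof}


\section{From matrix factorizations to the $K$-theory of the Milnor fiber}
\label{topology}
From now on $k$ is $\R$ or $\C$, and we treat the two fields together. The first two subsections recall the topology needed to state Theorem~\ref{main}. The last two contain its proof.

\subsection{Milnor fibers and the Sebastiani--Thom map}
\label{milnor}
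Let $f \in Q = k[x_1, \dots, x_n]$ be nonzero with $f(0) = 0$. For $0 < |t| \ll \epsilon \ll 1$, the \emph{Milnor fiber} is $F_f = B \cap f^{-1}(t)$, where $B \subseteq k^n$ is the closed ball of radius $\epsilon$ about $0$. Over $\R$, we take $t < 0$ and assume $F_f \ne \emptyset$. Put $\tau = t/|t|$.

Assume either that $f$ is quasi-homogeneous, or that $k = \C$ and $f$ has an isolated singularity at $0$. Write $CF_f = (F_f \times [0,1])/(F_f \times \{0\})$ for the cone. There is a continuous map
$$H: CF_f \to B \quad \text{with} \quad H(x,0) = 0, \quad H(x,1) = x, \quad f(H(x,s)) = st.$$
For isolated singularities, this is Lemma 2.10 of \cite{AGV}. If $f$ has degree $1$ for positive weights $w_1, \dots, w_n$, we take $H(x,s) = (s^{w_1}x_1, \dots, s^{w_n}x_n)$. Since $CF_f$ and $B$ are contractible, $H^*: K^0(B,F_f) \to K^0(CF_f,F_f)$ is an isomorphism.

Let $f'$ be a polynomial in new variables that satisfies the same one of the two assumptions as $f$. Then so does $f \oplus f'$. Choose Milnor balls with $B \times B' \subseteq B''$ for $f$, $f'$, and $f \oplus f'$, use one value $t$ for all three fibers, and choose $H'$ for $f'$. The join of $F_f$ and $F_{f'}$ is
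$$J := (CF_f \times F_{f'}) \cup (F_f \times CF_{f'}) = \{\max(s,s') = 1\} \subseteq CF_f \times CF_{f'}.$$
For $r \in [0,1]$, define $G_r: CF_f \times CF_{f'} \to B''$ by
$$G_r(x,s,y,s') = \left(H\left(x, s - \tfrac{r\mu}{2}\right), H'\left(y, s' - \tfrac{r\mu}{2}\right)\right), \qquad \mu = \min(s,s').$$
Then $G_0 = H \times H'$, and on $J$ we have $s + s' = 1 + \mu$, so that
\begin{equation}
\label{positive}
(f \oplus f') \circ G_r = (1 + (1-r)\mu)\, t \qquad \text{on } J.
\end{equation}
In particular, $G := G_1$ sends $J$ into $F_{f \oplus f'}$. This is the Sebastiani--Thom map, in the form used in \cite{Bro}.

\begin{thm}[\cite{ST}, \cite{Oka}, \cite{DP}]
\label{join}
The map $G: J \to F_{f \oplus f'}$ is a homotopy equivalence.
\end{thm}

For this explicit form, see Section 2.7 of \cite{AGV} for isolated singularities, Chapter 3, \S3 of \cite{Dim} for complex quasi-homogeneous polynomials, and Remark 11 of \cite{DP} for real ones. We use Theorem~\ref{join} only to know that $G^*$ is invertible, so that the map in Theorem~\ref{main} is defined:
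$$\ST: K^0(B,F_f) \otimes K^0(B',F_{f'}) \to K^0(B'',F_{f \oplus f'}), \qquad a \otimes a' \mapsto (G^*)^{-1}(H^*a \times H'^*a').$$

\subsection{Difference classes}
Let $(Y,A)$ be a finite CW pair; all pairs used below are triangulable. A map $\sigma: E_1 \to E_0$ of $k$-vector bundles on $Y$ that is invertible over $A$ has a \emph{difference class} $[\sigma] \in K^0(Y,A)$. We need three standard facts.

\begin{itemize}
\item[(K1)] (\cite{ABS} \S\S7--9) The class $[\sigma]$ is natural and additive. It is unchanged by homotopies through maps invertible over $A$, and by composition with isomorphisms defined on all of $Y$. It vanishes if $\sigma$ is invertible on all of $Y$.

\item[(K2)] (\cite{ABS} Proposition 10.4) Let $\sigma': E_1' \to E_0'$ be another such map on $(Y',A')$, and choose metrics on the bundles. The external product $[\sigma] \times [\sigma'] \in K^0(Y \times Y', Y \times A' \cup A \times Y')$ is the class of
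$$\sigma \mathbin{\#} \sigma' := \begin{pmatrix} \sigma \otimes 1 & 1 \otimes \sigma' \\ -1 \otimes \sigma'^* & \sigma^* \otimes 1 \end{pmatrix},$$
a map from $(E_1 \otimes E_0') \oplus (E_0 \otimes E_1')$ to $(E_0 \otimes E_0') \oplus (E_1 \otimes E_1')$.

\item[(K3)] (\cite{ABS} Theorem 11.5) Let $M$ be as in Example~\ref{examples}, with $m = 2$ over $\C$ and $m = 8$ over $\R$. As $y$ ranges over the unit disk $D^m \subseteq \R^m$, the map $\sum y_ie_i: M_1 \to M_0$ defines a generator of $K^0(D^m,S^{m-1}) \cong \Z$, the \emph{Bott element}.
\end{itemize}

\subsection{The class of a matrix factorization}
Let $f$ be as in Section~\ref{milnor}, and let $P$ be a factorization of $f$ over $Q$. We view $P_0$ and $P_1$ as vector bundles on $k^n$. The map $d_1$ is invertible wherever $f \ne 0$, so we may define
$$\Phi_f(P) := [d_1] \in K^0(B,F_f).$$
The following lemma is the key to the proof.

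\begin{lem}
\label{key}
Let $d$ be an endomorphism of a finite-dimensional inner product space over $k$, and suppose $d^2 = a\tau$ for a real number $a \ge 0$.
\begin{itemize}
\item[(a)] If $a > 0$, then $d + \lambda\tau d^*$ is invertible for all real $\lambda \ge 0$.
\item[(b)] If $dh + hd = \id$ for some $h$, then $d + \tau d^*$ is invertible.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $(d + \lambda\tau d^*)v = 0$. Applying $\bar\tau d$ and pairing with $v$ gives
$$a|v|^2 + \lambda|d^*v|^2 = 0.$$
This proves (a). If $\lambda = 1$, it shows that $d^*v = 0$, and hence $dv = 0$. In case (b), we then have $|v|^2 = \langle dhv + hdv, v \rangle = \langle hv, d^*v \rangle = 0$.
\end{proof}

Choose metrics on $P_0$ and $P_1$, declare the two bundles orthogonal, and let
$$\sigma_P := d_1 + \tau d_0^*: P_1 \to P_0$$
be the restriction of the odd operator $d + \tau d^*$ to $P_1$. By Lemma~\ref{key}(a), $\sigma_P$ is invertible wherever $f$ is a positive multiple of $t$. Letting $\lambda$ run from $0$ to $1$ in the same statement, we get
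\begin{equation}
\label{representative}
\Phi_f(P) = [\sigma_P].
\end{equation}

\begin{prop}
\label{hom}
$\Phi_f$ induces a homomorphism $\phi_f: K_0[\MF(Q,f)] \to K^0(B,F_f)$.
\end{prop}

\begin{proof}
Suppose $P$ is contractible. Since $f(H(x,s)) = st$ with $s \ge 0$, Lemma~\ref{key}(b) shows that $H^*\sigma_P$ is invertible on all of $CF_f$. So $H^*\Phi_f(P) = 0$, and hence $\Phi_f(P) = 0$.

For a closed even map $\alpha: P \to P'$, the family $\cone(r\alpha)$, $r \in [0,1]$, shows that
$$\Phi_f(\cone(\alpha)) = \Phi_f(P') + \Phi_f(P[1]).$$
Taking $\alpha = \id_P$ gives $\Phi_f(P[1]) = -\Phi_f(P)$, so in general $\Phi_f(\cone(\alpha)) = \Phi_f(P') - \Phi_f(P)$. If $\alpha$ is a homotopy equivalence, the left side is $0$. Thus $\Phi_f$ is constant on isomorphism classes of $[\MF(Q,f)]$ and additive on distinguished triangles.
\end{proof}

\begin{rem}
Proposition~\ref{hom} is proved in \cite{Bro} for every $f$ vanishing at $0$. We do not need this, but the argument above gives it too. The set $B \cap f^{-1}(0)$ is a cone with arbitrarily small contractible neighborhoods in $B$, and $f|_B$ is a trivial fibration over $(0,1]t$ (\cite{BCR} Chapter 9). If $P$ is contractible, $\sigma_P$ is invertible on $f^{-1}([0,1]t)$, and hence on one of these neighborhoods. Slide $F_f$ along the fibration into that neighborhood and contract it there. The resulting map $CF_f \to B$ can replace $H$ in the proof.
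\end{rem}

\subsection{Comparing the two periodicities}
Let $f$ and $f'$ be as in Section~\ref{milnor}.

\begin{prop}
\label{product}
For all factorizations $P$ of $f$ and $P'$ of $f'$,
$$\ST(\Phi_f(P) \otimes \Phi_{f'}(P')) = \Phi_{f \oplus f'}(P \otimes P').$$
\end{prop}

\begin{proof}
Give $P \otimes P'$ the product metric. Add $\tau$ times the adjoint of the second matrix in \eqref{tensor} to the first. Since $d_0 + \tau d_1^* = \tau\sigma_P^*$, and likewise for $P'$, the result is
\begin{equation}
\label{identity}
\sigma_{P \otimes P'} =
\begin{pmatrix} \sigma_P \otimes 1 & 1 \otimes \sigma_{P'} \\ -1 \otimes \tau\sigma_{P'}^* & \tau\sigma_P^* \otimes 1 \end{pmatrix}
= \begin{pmatrix} 1 & 0 \\ 0 & \tau \end{pmatrix} (\sigma_P \mathbin{\#} \sigma_{P'}).
\end{equation}
By \eqref{positive} and Lemma~\ref{key}(a), $G_r^*\sigma_{P \otimes P'}$ is invertible over $J$ for every $r \in [0,1]$. Hence, in $K^0(CF_f \times CF_{f'}, J)$,
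\begin{align*}
G^*\Phi_{f \oplus f'}(P \otimes P') &= [G_1^*\sigma_{P \otimes P'}] = [G_0^*\sigma_{P \otimes P'}] && \text{by \eqref{representative} and (K1)} \\
&= [H^*\sigma_P \mathbin{\#} H'^*\sigma_{P'}] && \text{by \eqref{identity}, as } G_0 = H \times H' \\
&= H^*\Phi_f(P) \times H'^*\Phi_{f'}(P') && \text{by (K2) and \eqref{representative}.}
\end{align*}
Now apply $(G^*)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The form $q$ is homogeneous and has an isolated singularity, so Section~\ref{milnor} applies with $f' = q$. The maps $\phi_f$ and $\phi_{f+q}$ are given by Proposition~\ref{hom}, and $\cK([P]) = [P \otimes X]$ with $X$ as in Example~\ref{examples}.

We check that $\Phi_q(X)$ is the Bott element. Choose $\rho \in k$ with $\rho^2 = t$ in case (a) and $\rho^2 = -t$ in case (b), and define
$$j: (D^m,S^{m-1}) \to (B',F_q), \qquad j(y) = \rho y.$$
In case (b), $j(S^7) = F_q$. In case (a), the coordinate $z = u_1 + iu_2$ identifies $F_q$ with the annulus $|z|^2 + |t/z|^2 \le 2\epsilon'^2$, where $\epsilon'$ is the radius of $B'$, and $j(S^1)$ is its core circle. In both cases, $j^*$ identifies $K^0(B',F_q)$ with $K^0(D^m,S^{m-1})$. Moreover, $j^*\Phi_q(X) = [\rho\sum y_ie_i]$, which is the Bott element by (K1) and (K3).

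Thus $\beta(a) = a \otimes \Phi_q(X)$. For every factorization $P$ of $f$, Proposition~\ref{product} now gives
$$\ST(\beta(\phi_f([P]))) = \ST(\Phi_f(P) \otimes \Phi_q(X)) = \Phi_{f+q}(P \otimes X) = \phi_{f+q}(\cK([P])).$$
The classes $[P]$ generate $K_0[\MF(Q,f)]$, so the diagram commutes.
\end{proof}

\begin{rem}
The same proof applies to positive real Milnor fibers. Take $t > 0$ and $q = u_1^2 + \cdots + u_8^2$, change the sign of $d_0$ in $X$, and let $\rho^2 = t$.
\end{rem}


\end{document}
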